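# A short proof of the soficity criterion for alternate bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Cisternino proved that the shift of an alternate base is sofic if and only if all the associated quasi-greedy expansions of 1 are ultimately periodic. We derive this from the definitions with two short lemmas on left quotients. The proof needs no admissibility criterion and no lexicographic comparison. The hard direction reduces to choosing a word that can be read in as few phases as possible. Independently, we derive their extension of Parry's theorem to all Cantor real bases from a single identity.

## 1. Introduction

### Definitions and statements

Let $\mathbb N=\{0,1,2,\dots\}$, and let $\sigma$ be the shift on infinite words. A *Cantor real base* is a sequence $(\beta_i)_{i\in\mathbb N}$ of real numbers greater than 1 with $\prod_i\beta_i=\infty$. It is an *alternate base of length $p$* if $\beta_{i+p}=\beta_i$ for all $i$. We then call the residue of $i$ modulo $p$ a *phase*.

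For $x\in[0,1]$, the *greedy expansion* $d_i(x)$ of $x$ in the shifted base $(\beta_i,\beta_{i+1},\dots)$ is the infinite word defined by
$$
d_i(x)=a\,d_{i+1}(\beta_ix-a),\qquad a=\lfloor\beta_ix\rfloor .
$$
The *quasi-greedy expansion of 1* in that base is defined by
$$
d_i^*=\begin{cases}
e_0\cdots e_{\ell-2}(e_{\ell-1}-1)\,d_{i+\ell}^* & \text{if } d_i(1)=e_0\cdots e_{\ell-1}0^\omega \text{ with } e_{\ell-1}>0,\\
d_i(1) & \text{otherwise.}
\end{cases}
$$
Put $D_i=\{d_i(x):0\le x<1\}$. The *shift* $\Sigma$ of the base is the closure of $\bigcup_iD_i$ in the product topology. It is *sofic* if its language $L$ of finite factors is regular.

The main theorem of [3] is the following.

**Theorem A** ([3, Theorem 48]). *For an alternate base of length $p$, the shift $\Sigma$ is sofic if and only if $d_0^*,\dots,d_{p-1}^*$ are all ultimately periodic.*

Its proof there depends on the other principal result of that paper.

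**Theorem B** ([3, Theorem 26]). *For any Cantor real base, a word $a\in\mathbb N^{\mathbb N}$ belongs to $D_0$ if and only if $\sigma^i(a)<_{\rm lex}d_i^*$ for all $i\in\mathbb N$.*

### Previous work

For a constant base, Theorem A is due to Bertrand-Mathis [1] and Theorem B to Parry [12]. Caalim and Demegillo [2] independently introduced expansions with a sequence of real bases and gave an admissibility criterion.

The only earlier proof of Theorem A that I know is that of Charlier and Cisternino [3]. Later papers such as [4, 5] quote the theorem, and its analogue for lazy expansions [8] builds on their automaton. Their proof has four stages.

1. Prove Theorem B.
2. Deduce a decomposition of the sets $D_i$ into infinite products of blocks.
3. For sufficiency, construct an automaton with triply indexed states and verify that it accepts $L$.
4. For necessity, sort the phases into classes by the lexicographic order of the $d_i^*$. Build explicit words from prefixes of the $d_i^*$ and runs of zeros of prescribed lengths. Then show, by induction over the classes, that these words constrain the phase enough to be pairwise inequivalent.

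Stage 4 deals with a difficulty that is absent when $p=1$. The language $L$ is a union of $p$ languages, one for each phase, and a union can be regular when its parts are not.

### What is new

The contribution is the proof of Theorem A in Section 2. Stages 1–3 are replaced by a computation with one digit (Lemma 1). Stage 4 is replaced by an extremal choice (Lemma 2), which gives a stronger conclusion: **for every alternate base, sofic or not, the language of each phase is a left quotient of $L$.**

Theorem B is not used. Section 3 gives a short separate proof of it, so that both results of [3] are covered in full.

Several ingredients are borrowed.

- The algorithm (1) below is standard, and appears for Cantor bases in [6, 7].
- For a constant base, Lemma 1 is the familiar graph of the $\beta$-shift (compare [9, 12]). Its transitions match those of the automaton in [3].
- The aim of controlling the phase by a prefix comes from [3].
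- The extremal choice is modelled on the usual way of finding synchronizing words (compare [10, §3.3]).

The only external result used to prove the theorems is the Myhill–Nerode theorem [11]: *a language $M$ over a finite alphabet is regular if and only if it has finitely many quotients*
$$
u^{-1}M=\{v:uv\in M\}.
$$
A quotient of a quotient is again a quotient, since $v^{-1}(u^{-1}M)=(uv)^{-1}M$.

## 2. Proof of Theorem A

### Set-up

For any Cantor real base, run the greedy algorithm on 1, but take remainders in $(0,1]$ instead of $[0,1)$:
$$
r_{i,0}=1,\qquad \beta_{i+n}\,r_{i,n}=t_{i,n}+r_{i,n+1},\qquad t_{i,n}\in\mathbb N,\quad 0<r_{i,n+1}\le1. \tag{1}
$$
The two algorithms agree until the greedy remainder vanishes. This happens exactly at the last nonzero greedy digit, if there is a last one, because a positive remainder eventually produces a nonzero digit. At that step, (1) outputs a digit smaller by one and restarts with remainder 1. This is the recursion defining $d_i^*$, so
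$$
d_i^*=t_{i,0}\,t_{i,1}\,t_{i,2}\cdots .
$$
Iterating (1) and using $\prod\beta_i=\infty$ gives
$$
r_{i,n}=\sum_{m\ge n}\frac{t_{i,m}}{\beta_{i+n}\cdots\beta_{i+m}}. \tag{2}
$$
Since every $r_{i,n}$ is positive, $d_i^*$ has infinitely many nonzero digits. Also $t_{i,0}\ge1$, since $\beta_i>1$.

From now on, let the base be alternate of length $p$. Define
$$
K_{i,n}=\{\text{finite prefixes of the words } d_{i+n}(x),\ 0\le x<r_{i,n}\},\qquad L_i=K_{i,0}.
$$
These languages contain the empty word, are closed under taking prefixes, and depend on $i$ only modulo $p$. The language $L_i$ consists of the prefixes of the words in $D_i$. Taking a closure creates no new factors, and $\sigma(D_i)\subseteq D_{i+1}$, so
$$
L=L_0\cup\dots\cup L_{p-1}. \tag{3}
$$

### Two lemmas

**Lemma 1.** *For every digit $a\in\mathbb N$,*
$$
a^{-1}K_{i,n}=\begin{cases}
L_{i+n+1}&\text{if } a<t_{i,n},\\
K_{i,n+1}&\text{if } a=t_{i,n},\\
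\varnothing&\text{if } a>t_{i,n}.
\end{cases}
$$
*In particular, every nonempty quotient of any $L_j$ is one of the languages $K_{i,n}$.*

*Proof.* Write $\beta_{i+n}x=a+y$. By (1), the words $d_{i+n}(x)$ with $0\le x<r_{i,n}$ that begin with $a$ are exactly the words $a\,d_{i+n+1}(y)$ with
$$
0\le y<1\qquad\text{and}\qquad a+y<t_{i,n}+r_{i,n+1}.
$$
In the three cases, $y$ ranges over $[0,1)$, $[0,r_{i,n+1})$ and $\varnothing$ respectively. The last assertion follows by reading a word one digit at a time. ∎

**Lemma 2.** *Each of $L_0,\dots,L_{p-1}$ is a quotient of $L$.*

*Proof.* Choose $u\in L$ lying in as few of $L_0,\dots,L_{p-1}$ as possible, and fix $j$ with $u\in L_j$. Suppose $uv\in L$. Every $L_k$ that contains $uv$ also contains its prefix $u$. By minimality, $uv$ and $u$ therefore lie in exactly the same $L_k$, so $uv\in L_j$. Hence
$$
u^{-1}L=u^{-1}L_j,
$$
and by Lemma 1 this language is some $K_{i,n}$.

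Now read zeros. Let $m\ge n$ be least with $t_{i,m}>0$. By Lemma 1, the quotient of $K_{i,n}$ by $0^{m-n+1}$ is $L_{i+m+1}$. Moreover $0^{-1}L_k=L_{k+1}$ for every $k$, since $t_{k,0}\ge1$. Further zeros thus lead through all of $L_0,\dots,L_{p-1}$. ∎

### Conclusion

*Sufficiency.* Suppose that $d_0^*,\dots,d_{p-1}^*$ are ultimately periodic, and take a common eventual period $q$ divisible by $p$. For large $n$, (2) gives $r_{i,n+q}=r_{i,n}$, and hence $K_{i,n+q}=K_{i,n}$. So there are only finitely many languages $K_{i,n}$. By (3) and Lemma 1, every quotient of $L$ is a union of some of them. Hence $L$ is regular.

*Necessity.* Suppose that $L$ is regular, and fix $i$. Each $K_{i,n}$ is a quotient of $L_i$ by Lemma 1, hence of $L$ by Lemma 2. So $K_{i,m}=K_{i,n}$ for some $m<n$.

By Lemma 1, the language $K_{i,n}$ determines both $t_{i,n}$, which is its largest one-letter word, and $K_{i,n+1}$, which is its quotient by that letter. By induction, $t_{i,m+k}=t_{i,n+k}$ for all $k\ge0$. Hence $d_i^*$ is ultimately periodic. ∎

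## 3. Proof of Theorem B

This is a compressed form of the classical comparison of values. It uses only (1) and (2), which hold for every Cantor real base.

Given $a\in\mathbb N^{\mathbb N}$, put
$$
v_i=\sum_{m\ge i}\frac{a_m}{\beta_i\cdots\beta_m}\in[0,\infty],
\qquad\text{so that}\qquad \beta_iv_i=a_i+v_{i+1}.
$$
Then *$a\in D_0$ if and only if $v_i<1$ for all $i$.* Indeed, if $a\in D_0$, the iteration that gave (2) shows that the $v_i$ are the greedy remainders. Conversely, if all $v_i<1$, then $a_i=\lfloor\beta_iv_i\rfloor$ for all $i$, so $a=d_0(v_0)$.

Suppose that the $v_k$ are finite, and that $\sigma^i(a)$ and $d_i^*$ first differ at position $n$. Subtracting the recursion for $v$ from (1) over $n+1$ steps gives
$$
\beta_i\cdots\beta_{i+n}\,(1-v_i)=(t_{i,n}-a_{i+n})+r_{i,n+1}-v_{i+n+1}. \tag{4}
$$

*Necessity.* Let $a\in D_0$. Since $v_i<1$, (2) shows that $\sigma^i(a)\ne d_i^*$. In (4), the left side is positive and $r_{i,n+1}-v_{i+n+1}\le1$. The nonzero integer $t_{i,n}-a_{i+n}$ therefore exceeds $-1$, so it is positive. Thus $\sigma^i(a)<_{\rm lex}d_i^*$.

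*Sufficiency.* Let $\sigma^i(a)<_{\rm lex}d_i^*$ for all $i$. In (4) we now have $t_{i,n}-a_{i+n}\ge1$ and $r_{i,n+1}>0$. Therefore
$$
v_k\le1\ \text{ for all }k>i\quad\Longrightarrow\quad v_i<1. \tag{5}
$$
If $a$ ends in $0^\omega$, then $v_i=0$ for large $i$, and downward induction with (5) gives $v_i<1$ for all $i$.

In general, apply this case to the truncations $a_0\cdots a_N0^\omega$, which satisfy the same lexicographic inequalities. Letting $N\to\infty$ gives $v_i\le1$ for all $i$. Then (5) gives $v_i<1$ for all $i$, so $a\in D_0$. ∎

## 4. Remarks

**One phase suffices.** For an alternate base, Lemma 1 and the second paragraph of the proof of Lemma 2 show that each $K_{i,n}$ is a quotient of every other. So every $L_j$ has the same family of nonempty quotients, namely $\{K_{i,n}\}$. Section 2 shows that this family is finite exactly when $\Sigma$ is sofic. Hence $\Sigma$ is sofic if and only if any single $L_j$ is regular. In that case, the minimal automata of $L_0,\dots,L_{p-1}$ differ only in their initial state.

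**Periodicity is needed.** The last sentence of the proof of Lemma 2 uses the fact that the phases form a cycle. Theorem A fails for bases that are only ultimately periodic. For the base $(\pi,10,10,\dots)$, the shift $\Sigma$ is the full shift on $\{0,\dots,9\}$, while $d_0^*=314159\cdots$ is not ultimately periodic.
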